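# Explicit integrable discretizations of the sine-Gordon equation in non-characteristic coordinates and their convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrable space discretizations of the sine-Gordon equation in laboratory coordinates recently obtained by Tsuchida are implicit, the scalar one contains square roots, and their continuous limit is formal. Using a zero-curvature representation with an elliptic spectral parameter, we discretize both space and time in laboratory coordinates. The result is an explicit five-point scheme with an arbitrary Courant number. The same Lax matrix gives an explicit scalar space discretization, free of radicals, in every coordinate system in which $u_{tt}$ appears. Under a Courant-type condition, both lattices have a nonnegative conserved energy and are Liouville integrable. Their solutions converge in the energy norm for all finite-energy initial data, and with second order for smooth data.

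## 1 Introduction

Integrable discretizations of the sine-Gordon equation
$$u_{tt}-u_{xx}+\sin u=0 \tag{1.1}$$
go back to Hirota [1] and Orfanidis [2]. Their lattices follow the characteristics, and Bobenko, Matthes and Suris [3] proved that Hirota's scheme converges for the Goursat problem. Much less is known for lattices that follow the laboratory axes. The model of Izergin and Korepin [4] is a two-component system whose reduction to (1.1) is not transparent. Barashenkov and van Heerden [5] found scalar lattices with exact moving kinks by a method that does not involve a Lax pair.

Tsuchida [6] recently constructed integrable space discretizations in three non-characteristic coordinate systems. His scalar lattice for (1.1), equation (6.10) of [6], contains square roots and couples three accelerations. His two-component system (5.14) prescribes only sums of time derivatives at adjacent sites. Time remains continuous in [6], and neither the solvability of the lattices nor the convergence of their solutions is considered.

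We remove these restrictions. Let $\Delta>0$ be the lattice spacing, $\mu=\Delta/2$ and $\beta\in\mathbb R$, and put
$$\begin{aligned}
h_n&=\cos^2\frac{u_{n+1}-u_n}4+\beta^2\sin^2\frac{u_{n+1}-u_n}4+\beta^2\mu^2\cos^2\frac{u_{n+1}+u_n}4,\\
g_n^\pm&=\frac{1-\beta^2}2\sin\frac{u_{n+1}-u_n}2\pm\frac{\beta^2\mu^2}2\sin\frac{u_{n+1}+u_n}2 .
\end{aligned}\tag{1.2}$$
Our full discretization of (1.1), with time step $\tau=\beta\Delta>0$, is
$$h_{n-1}\tan\frac{u_n^{m+1}-u_{n-1}^m}4-g_{n-1}^-=h_n\tan\frac{u_{n+1}^m-u_n^{m-1}}4-g_n^+,\tag{1.3}$$
where $h$ and $g^\pm$ are evaluated at the time level $m$. Our space discretization is
$$\ddot u_n+(1-\beta^2)\sin u_n=\frac{D_n}{\mu^2}\left(\frac{\beta p_{n+1}+g_n^-}{h_n}-\frac{\beta p_{n-1}+g_{n-1}^+}{h_{n-1}}\right),\tag{1.4}$$
where $p_n=\Delta\dot u_n/4$, $D_n=D(u_n,p_n)$ and
$$D(u,p)=1+\mu^2\left(\sin^2\frac u2+\beta^2\cos^2\frac u2\right)+p^2 .$$
It approximates
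$$(\partial_t-\beta\partial_x)^2u-u_{xx}+\sin u=0. \tag{1.5}$$
Every form of the sine-Gordon equation in linear coordinates that contains $u_{tt}$ reduces to (1.5) by rescaling $x$ and $t$ and, if necessary, shifting $u$ by $\pi$. We prove that (1.3) and (1.4) have Lax pairs. For $|\beta|<1$, we prove that they are Liouville integrable and that their solutions converge for all finite-energy data.

The algebraic ingredients come from the theory of elliptic lattices. In the variable $\tan(u/4)$, (1.4) is a real form of the elliptic Ruijsenaars–Toda lattice [7, 8]; at $\beta=0$ it is a staggered real form of the elliptic Toda lattice [9, 10]. The scheme (1.3) is a real form of the five-point Toda system that Adler and Suris [8] derived from the equation Q4. The integrability of these complex systems and their relation to Sklyanin's chain [11] are known [8, 12, 13]. In the Euclidean setting, Bobenko [14] described ring patterns by a case of Q4, and Bücking [15] proved that such patterns approximate smooth solutions of $u_{xx}+u_{yy}=\sinh 2u$.

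What is new here, as far as we know, is the choice of real form and scaling that turns these systems into nonsingular discretizations of (1.1) and (1.5), together with the convergence theorem. We verify the algebra directly, so no result of [7–15] is needed.

Section 2 introduces the Lax matrices. Sections 3 and 4 derive (1.3) and (1.4). Section 5 treats the conserved quantities and section 6 the convergence. Section 7 states what remains open.

## 2 Zero-curvature representation

### 2.1 General description

We write $2\times2$ matrices in the quaternion basis $1,\mathbf i,\mathbf j,\mathbf k$. A bar denotes quaternionic conjugation, and Re and Im denote the scalar and traceless parts. We put $|Z|^2=Z\bar Z=\det Z$ and $\widehat Z=Z/|Z|$. If $Z$ has no $\mathbf k$-component, then $Z\mathbf k=\mathbf k\bar Z$.

The problem $\Psi_{n+1}=L_n\Psi_n$ is compatible with $\Psi_n^{m+1}=B_n^m\Psi_n^m$, respectively with $\dot\Psi_n=V_n\Psi_n$, if
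$$L_n^{m+1}B_n^m=B_{n+1}^mL_n^m,\qquad\text{respectively}\qquad \dot L_n=V_{n+1}L_n-L_nV_n. \tag{2.1}$$

### 2.2 The sine-Gordon equation in laboratory coordinates

Let $c=\cos(u/2)$ and $s=\sin(u/2)$. The Lax pair of [16] is
$$\mathcal U=\frac{c\sinh\lambda}2\,\mathbf i+\frac{s\cosh\lambda}2\,\mathbf j-\frac{u_t}4\,\mathbf k,\qquad
\mathcal V=\frac{c\cosh\lambda}2\,\mathbf i+\frac{s\sinh\lambda}2\,\mathbf j-\frac{u_x}4\,\mathbf k .$$
It satisfies $\mathcal U_t-\mathcal V_x+[\mathcal U,\mathcal V]=-\frac14(u_{tt}-u_{xx}+\sin u)\mathbf k$.

### 2.3 Lax matrices on the edges of a lattice

In [6], the temporal Lax matrix keeps its rational dependence on the spectral parameter. We instead take as spectral parameter a point $(\gamma,a,b,d)$ of the curve
$$\gamma^2=1-a^2,\qquad b^2=a^2+\mu^2,\qquad d^2=1-\beta^2a^2 .$$
Let $\beta\neq0$. For real $y,z$, put $\sigma=(y+z)/4$, $\delta=(y-z)/4$ and
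$$\begin{aligned}
L(y,z)&=\gamma\cos\delta+a\cos\sigma\,\mathbf i+b\sin\sigma\,\mathbf j-\beta^{-1}d\sin\delta\,\mathbf k,\\
B(y,z)&=d\cos\delta+\beta\,(b\cos\sigma\,\mathbf i+a\sin\sigma\,\mathbf j-\gamma\sin\delta\,\mathbf k).
\end{aligned}$$
Their determinants are positive and independent of the spectral parameter:
$$\begin{aligned}
|L|^2&=G(y,z):=\cos^2\delta+\beta^{-2}\sin^2\delta+\mu^2\sin^2\sigma,\\
|B|^2&=h(y,z):=\cos^2\delta+\beta^2\sin^2\delta+\beta^2\mu^2\cos^2\sigma .
\end{aligned}$$
In (1.2) we have $h_n=h(u_{n+1},u_n)$, $g_n^-=2\,\partial h_n/\partial u_n$ and $g_n^+=-2\,\partial h_n/\partial u_{n+1}$.

To multiply these matrices at a common vertex $u$, introduce
$$X=\gamma+ac\,\mathbf i+bs\,\mathbf j,\qquad Y=d+\beta(bc\,\mathbf i+as\,\mathbf j),\qquad P(u)=\tilde\gamma+\tilde ac\,\mathbf i+\tilde bs\,\mathbf j,$$
where $\tilde\gamma=\gamma d-\beta ab$, $\tilde a=ad+\beta\gamma b$ and $\tilde b=bd+\beta\gamma a$. Then
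$$\begin{gathered}
XY=P-\beta\mu^2sc\,\mathbf k,\qquad YX=P+\beta\mu^2sc\,\mathbf k,\\
|X|^2=1+\mu^2s^2,\qquad |Y|^2=1+\beta^2\mu^2c^2,\qquad |P-p\mathbf k|^2=D(u,p).
\end{gathered}\tag{2.2}$$
For $y=u+4\phi$, the addition formulas give
$$\begin{aligned}
L(y,u)&=X\cos\phi-\beta^{-1}Y\mathbf k\sin\phi,& L(u,y)&=X\cos\phi+\beta^{-1}\mathbf kY\sin\phi,\\
B(y,u)&=Y\cos\phi-\beta X\mathbf k\sin\phi,& B(u,y)&=Y\cos\phi+\beta\mathbf kX\sin\phi .
\end{aligned}\tag{2.3}$$
Multiplying out, with $X\mathbf kX=|X|^2\mathbf k$ and $Y\mathbf kY=|Y|^2\mathbf k$, we obtain for $|y-z|<2\pi$
$$L(y,u)B(u,z)=(P-\Pi\mathbf k)\cos\frac{y-z}4,\qquad B(z,u)L(u,y)=(P+\Pi\mathbf k)\cos\frac{y-z}4. \tag{2.4}$$
The scalar $\Pi=\Pi(u;y,z)$ does not depend on the spectral parameter:
$$\beta\Pi\cos\frac{y-z}4=\sin\frac{y-u}4\cos\frac{z-u}4-\beta^2\cos\frac{y-u}4\sin\frac{z-u}4+\beta^2\mu^2\sin\frac{y+u}4\cos\frac{z+u}4. \tag{2.5}$$
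Writing $y=z+(y-z)$ or $z=y-(y-z)$ on the right-hand side gives
$$\beta\Pi=h(u,z)\tan\frac{y-z}4-2\partial_zh(u,z)=\beta^2\left[G(u,y)\tan\frac{y-z}4+2\partial_yG(u,y)\right]. \tag{2.6}$$
The determinant of (2.4), followed by differentiation of (2.6), gives
$$G(u,y)\,h(u,z)=D(u,\Pi)\cos^2\frac{y-z}4,\qquad \frac{\partial_y\Pi}{D}=\frac1{4\beta G},\qquad \frac{\partial_z\Pi}{D}=-\frac{\beta}{4h}. \tag{2.7}$$

## 3 Full discretization of the sine-Gordon equation $u_{tt}-u_{xx}+\sin u=0$

Let $\beta>0$. For fields satisfying
$$|u_{n+1}^m-u_n^{m-1}|<2\pi, \tag{3.1}$$
we take the Lax pair
$$L_n^m=\widehat L(u_n^m,u_n^{m-1}),\qquad B_n^m=\widehat B(u_n^m,u_{n-1}^m). \tag{3.2}$$
Set $a=\mu\sinh\lambda$ and $b=\mu\cosh\lambda$, with $\gamma$ and $d$ near $1$. On a smooth field, (3.2) then becomes $1+\Delta\,\mathcal U+O(\Delta^2)$ and $1+\tau\mathcal V+O(\Delta^2)$.

By (2.4), each side of the first equation in (2.1) is the normalization of a matrix $P(u_n^m)-p\mathbf k$. The two sides therefore agree exactly when their values of $p$ agree:
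$$\Pi(u_n^m;u_n^{m+1},u_{n-1}^m)=-\Pi(u_n^m;u_n^{m-1},u_{n+1}^m)=:p_n^m. \tag{3.3}$$
By (2.6), this is (1.3), and $\beta p_n^m$ is the common value of its two sides. Since $h_n\ge\min(1,\beta^2)$, we can solve it as
$$u_n^{m+1}=u_{n-1}^m+4\arctan\frac{\beta p_n^m+g_{n-1}^-}{h_{n-1}} .$$
This formula reproduces (3.1) at the next time level, so the iteration never meets a singularity. We have proved the following.

**Theorem 1.** *For all $\Delta,\tau>0$ and all data satisfying (3.1) at $m=0$, the explicit scheme (1.3) has a unique solution satisfying (3.1) for all $m\ge0$. The scheme is equivalent to the zero-curvature equation for (3.2).*

## 4 Space discretization of the sine-Gordon equation $(\partial_t-\beta\partial_x)^2u-u_{xx}+\sin u=0$

Now let $\beta$ be any real number. If $\beta=0$, we take $d=1$ and assume $|u_{n+1}-u_n|<2\pi$. With $p_n=\Delta\dot u_n/4$, put
$$T_n^+=\frac{\beta p_{n+1}+g_n^-}{h_n},\qquad T_n^-=\frac{\beta p_{n-1}+g_{n-1}^+}{h_{n-1}},\qquad W(u)=\tilde bc\,\mathbf i+\tilde as\,\mathbf j .$$
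Let $K_n=P(u_n)-p_n\mathbf k$ and $B_n=\widehat B(u_n,u_{n-1})$. We take the Lax pair
$$L_n=B_{n+1}^{-1}\widehat K_n,\qquad \Delta V_n=W(u_n)-T_n^-\,\mathbf kP(u_n), \tag{4.1}$$
and define an auxiliary matrix by $\Delta V_n'=W(u_n)-T_n^+P(u_n)\mathbf k$. We differentiate the two factors of $L_n$ separately.

The first factor satisfies the identity
$$\dot B_{n+1}=V_n'B_{n+1}-B_{n+1}V_{n+1}. \tag{4.2}$$
By continuity, it suffices to prove this for $\beta\ne0$. Let $y=u_{n+1}$, $z=u_n$ and $B=B(y,z)$, and let subscripts $y,z$ denote derivatives. For $Z=Z_0\cos\phi+Z_1\sin\phi$ we have
$$|Z|^2\,\widehat Z_\phi\widehat Z^{-1}=\operatorname{Im}(Z_1\bar Z_0),\qquad |Z|^2\,\widehat Z^{-1}\widehat Z_\phi=\operatorname{Im}(\bar Z_0Z_1).$$
Hence (2.2) and (2.3) give
$$4h\widehat B_y=-\beta P(z)\mathbf k\widehat B,\qquad 4h\widehat B_z=\beta\widehat B\,\mathbf kP(y). \tag{4.3}$$
Next, we use the relations
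$$d\tilde b-\beta\gamma\tilde a=(1-\beta^2)b,\quad d\tilde a-\beta\gamma\tilde b=(1-\beta^2)a,\quad b\tilde b-a\tilde a=\mu^2d,\quad b\tilde a-a\tilde b=\beta\mu^2\gamma$$
to compute
$$\begin{aligned}
W(z)B-BW(y)&=(1-\beta^2)\sin2\delta\,(b\sin\sigma\,\mathbf i-a\cos\sigma\,\mathbf j)-\beta\mu^2\sin2\sigma\,(d\sin\delta+\beta\gamma\cos\delta\,\mathbf k)\\
&=8\beta^{-1}(h_yB_z-h_zB_y).
\end{aligned}$$
The equality of the outer members also holds for $\widehat B$, because the derivatives of the normalizing factor cancel. Combine it with (4.3), $hT_n^+=\beta p_{n+1}+2h_z$ and $hT_{n+1}^-=\beta p_n-2h_y$. This gives
$$\Delta(V_n'\widehat B-\widehat BV_{n+1})=4p_{n+1}\widehat B_y+4p_n\widehat B_z,$$
which is (4.2).

For the second factor, we drop the index $n$ and put
$$\Lambda=\mu^2\bigl(\ddot u+(1-\beta^2)\sin u\bigr)-D(T^+-T^-).$$
Since $\tilde b^2-\tilde a^2=\mu^2(1-\beta^2)$, we have
$$\begin{gathered}
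P\mathbf kK=K\mathbf kP=D\mathbf k+pK,\qquad [W,K]=\mu^2(1-\beta^2)\sin u\,\mathbf k+4pP_u,\\
\Delta\dot K=4pP_u-\mu^2\ddot u\,\mathbf k,\qquad \frac{\Delta\dot D}{2D}=p(T^+-T^-)+\frac{p\Lambda}D .
\end{gathered}$$
These four relations give
$$\Delta\left(\partial_t\widehat K-V'\widehat K+\widehat KV\right)=-\Lambda D^{-3/2}P\mathbf kK .$$
The matrix $P\mathbf kK$ is invertible, and $\Lambda=0$ is (1.4). Together with (4.2), this proves the following.

**Theorem 2.** *For every real $\beta$, the lattice (1.4) is equivalent to the zero-curvature equation for (4.1).*

In laboratory coordinates, $\beta=0$, the lattice reads
$$\ddot u_n+\sin u_n=\left(\frac4{\Delta^2}+\sin^2\frac{u_n}2+\frac{\dot u_n^2}4\right)\left(\tan\frac{u_{n+1}-u_n}4-\tan\frac{u_n-u_{n-1}}4\right). \tag{4.4}$$
This replaces equation (6.10) of [6]. The case $\beta=-1$ similarly replaces equation (4.7) of [6], which discretizes $u_{tt}+u_{xt}=\sin u$, by an explicit equation without radicals.

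## 5 Conserved quantities

By (2.4) and (3.3), the matrices $L_n$ in (3.2) and (4.1) are the same function of $(u,p)$. We therefore treat the two lattices together, and assume $|\beta|<1$ from now on.

### 5.1 Energy

With $\varrho=1+\beta^2\mu^2$, we have
$$\begin{aligned}
D_n&=\varrho+(1-\beta^2)\mu^2\sin^2\frac{u_n}2+p_n^2,\\
h_n&=\varrho-(1-\beta^2)\sin^2\frac{u_{n+1}-u_n}4-\beta^2\mu^2\sin^2\frac{u_{n+1}+u_n}4 .
\end{aligned}$$
Hence
$$H=\frac8\Delta\sum_n\left(\log\frac{D_n}\varrho+\log\frac\varrho{h_n}\right) \tag{5.1}$$
is a sum of nonnegative terms. It is conserved by (1.4), because
$$\Delta\,\partial_t\log(D_n/h_n)=2(p_{n+1}T_{n+1}^--p_nT_n^-).$$

For (1.3), the first identity in (2.7), applied to the right member of (3.3), gives
$$H=\frac8\Delta\sum_n\left(\log G(u_n^m,u_n^{m-1})-2\log\cos\frac{u_{n+1}^m-u_n^{m-1}}4\right). \tag{5.2}$$
These terms are also nonnegative, since $G\ge1$. The same identity applied to the left member of (3.3) shows that (5.2) at the level $m+1$ equals $\frac8\Delta\sum_n\log(D_n/h_{n-1})$ at the level $m$. Thus (1.3) conserves $H$ as well.

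### 5.2 Liouville integrability

**Theorem 3.** *Let $|\beta|<1$ and $u_{n+N}=u_n$. The flow (1.4) and, for $\beta>0$, the map (1.3) preserve the symplectic form*
$$\Omega=\sum_n\left(\frac{\mathrm du_n\wedge\mathrm dp_n}{D_n}-\frac\beta4\,\frac{\mathrm du_n\wedge\mathrm du_{n+1}}{h_n}\right).$$
*They have $N$ common integrals that are in involution and functionally independent.*

*Proof.* Contracting $\Omega$ with the vector field (1.4) gives $\mathrm dH/4$, so the flow is Hamiltonian. For $\beta\ne0$, inserting the two expressions (3.3) for $p_n$ and using (2.7) gives
$$4\beta\,\Omega=\sum_n\frac{\mathrm du_n^{m-1}\wedge\mathrm du_n^m}{G(u_n^{m-1},u_n^m)}=\sum_n\frac{\mathrm du_n^m\wedge\mathrm du_n^{m+1}}{G(u_n^m,u_n^{m+1})}. \tag{5.3}$$
Hence the map is symplectic. By (2.1), $\operatorname{Re}\mathcal T$ is an integral of both systems, where $\mathcal T=L_{N-1}\cdots L_0$.

We first prove involutivity for $\beta\ne0$. Use as coordinates the angles $\sigma_n,\delta_n$ that enter $L_n=\widehat L(u_n^m,u_n^{m-1})$. By (5.3), different sites Poisson commute. After multiplying the bracket by a constant, we have $\{\delta,\sigma\}=2G$ at each site. Write $\widehat L=\sum_{\alpha=0}^3\nu_\alpha S_\alpha e_\alpha$ with
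$$e=(1,\mathbf i,\mathbf j,\mathbf k),\qquad \nu=(\gamma,a,b,-d/\beta),\qquad S=G^{-1/2}(\cos\delta,\cos\sigma,\sin\sigma,\sin\delta).$$
For cyclic permutations $(i,j,k)$ of $(1,2,3)$, differentiation gives Sklyanin's brackets
$$\begin{aligned}
\{S_0,S_i\}&=2J_iS_jS_k,& J&=(\beta^{-2}+\mu^2,\,-\beta^{-2},\,\mu^2),\\
\{S_j,S_k\}&=2F_iS_0S_i,& F&=(-1,\,-1-\mu^2,\,1-\beta^{-2}).
\end{aligned}$$
Let primes refer to a second spectral parameter, and put
$$r=\sum_{i=1}^3r_i\,e_i\otimes e_i,\qquad r_i=\frac{\nu_0\nu_i\nu_j'\nu_k'+\nu_0'\nu_i'\nu_j\nu_k}{a'^2-a^2}.$$
Consider the relation $\{\widehat L\overset{\otimes}{,}\widehat L'\}=[r,\widehat L\otimes\widehat L']$. Its components along $e_0\otimes e_i$ and $e_j\otimes e_k$ are
$$\nu_0\nu_i'J_i=r_k\nu_k\nu_j'-r_j\nu_j\nu_k',\qquad \nu_j\nu_k'F_i=r_k\nu_i\nu_0'-r_j\nu_0\nu_i'.$$
They reduce to
$$(a'^2-a^2)J_i=\nu_k^2\nu_j'^2-\nu_j^2\nu_k'^2,\qquad (a'^2-a^2)F_i=\nu_i^2\nu_0'^2-\nu_0^2\nu_i'^2,$$
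which hold on the spectral curve. The transposed components follow by exchanging the two parameters, and the diagonal components vanish. The relation passes to the product $\mathcal T$, and its trace is $\{\operatorname{Re}\mathcal T,\operatorname{Re}\mathcal T'\}=0$. The cases $a^2=a'^2$ and $\beta=0$ follow by continuity, since $\Omega$ and (4.1) are smooth in $\beta$.

For independence, take $\gamma+a\mathbf i=e^{\pi\mathbf ij/N}$ with $j=0,\dots,N-1$ and $b,d>0$. Put $I_j=1-(\operatorname{Re}\mathcal T)^2=|\operatorname{Im}\mathcal T|^2$. Near $u=p=0$,
$$L_n=e^{\pi\mathbf ij/N}+(b\sigma_n-d\eta_n\mathbf i)\,\mathbf j+\text{higher-order terms}.$$
Here $\eta_n=\delta_n/\beta$ if $\beta\ne0$, and $(\sigma_n,\eta_n)=(u_n/2,p_n)$ if $\beta=0$. Since $\mathcal T=(-1)^j$ at the origin, the quadratic part of $I_j$ is $|\ell_j|^2$, where
$$\ell_j=\sum_ne^{-2\pi\mathbf ijn/N}(b\sigma_n-d\eta_n\mathbf i).$$
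The numbers $\ell_j$ and $\bar\ell_{N-j}$ determine the $j$-th Fourier coefficients of $\sigma$ and $\eta$. The real and imaginary parts of the $\ell_j$ are therefore local coordinates, and $\mathrm dI_0\wedge\dots\wedge\mathrm dI_{N-1}\not\equiv0$. By analyticity, the $I_j$ are independent on a dense open set. ∎

## 6 Convergence in the continuous limit

We return to the infinite lattice. Let $U$ solve (1.1) in the case of (1.3), and (1.5) in the case of (1.4). Suppose that $U$ has finite energy, that is, $U_t$, $U_x$ and $\sin(U/2)$ belong to $L^2(\mathbb R)$ at $t=0$.

We use the standard facts that such a solution is global, is continuous in time in $H^1\times L^2$, retains higher Sobolev regularity, and conserves
$$E=\int\left[Q(U_t,U_x)+2\sin^2\frac U2\right]\mathrm dx .$$
Here $2Q(v,q)=v^2+2\beta vq+q^2$ for (1.1), so that $E$ combines energy and momentum. For (1.5), $2Q(v,q)=v^2+(1-\beta^2)q^2$. Both forms are positive definite.

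Put $q_n=(u_{n+1}-u_n)/\Delta$ and $s_n=\sin(u_n/2)$. Put $v_n=\dot u_n$ for (1.4). For (1.3), put $v_n=(u_n^m-u_n^{m-1})/\tau$, and let $t$ range over the times $m\tau$. We write $u^\Delta$ for the piecewise linear interpolant of $u_n$, and $v^\Delta,s^\Delta$ for the step functions with values $v_n,s_n$ on $[n\Delta,(n+1)\Delta)$. Sequences carry the norm $\|f\|^2=\Delta\sum_nf_n^2$.

**Theorem 4.** *Fix $t_*>0$, and fix $0<\beta<1$ for (1.3) or $|\beta|<1$ for (1.4). For small $\Delta$, the lattice solutions below exist for all $t\ge0$.*

*(a) Let $u_n=U(n\Delta,0)$ at $t=0$, and let $v_n$ be the mean of $U_t(\cdot,0)$ over $[n\Delta,(n+1)\Delta]$. Then*
$$\lim_{\Delta\to0}\ \sup_{0\le t\le t_*}\left(\|u^\Delta-U\|_{H^1}+\|v^\Delta-U_t\|_{L^2}\right)=0 .$$

*(b) Suppose also that $U_t(\cdot,0),U_x(\cdot,0)\in H^4$. Let the data $(u^{-1},u^0)$, respectively $(u(0),\dot u(0))$, be the exact grid values of the solution. Then*
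$$\sup_{0\le t\le t_*}\ \sup_n|u_n-U(n\Delta,t)|\le C\Delta^2 .$$

The proof occupies the rest of this section. Constants $C$ may depend on $\beta$, $U$ and $t_*$, but not on $\Delta$.

### 6.1 A priori bounds

Put $E_\Delta=\Delta\sum_n[Q(v_n,q_n)+2s_n^2]$. Suppose that
$$\sup_n(|v_n|+|q_n|)\le C\Delta^{-1/2}. \tag{6.1}$$
Then the argument of every logarithm in (5.1) for (1.4), and in (5.2) for (1.3), is $1+O(\Delta)$. In (5.2), the argument of the cosine is $\Delta(q_n+\beta v_n)/4$. Each squared sine of a quarter-sum differs from $s_n^2$ by $O(\Delta)(s_n^2+v_n^2+q_n^2)$. Expanding the logarithms, we obtain
$$H=(1+O(\Delta))E_\Delta . \tag{6.2}$$
In both (a) and (b), the initial data satisfy (6.1) and $E_\Delta\le C$, by the Cauchy–Schwarz inequality. Hence $H\le C$. Every logarithmic term in (5.1) and (5.2) is then $O(\Delta)$ for as long as the solution exists.

For (1.4), the vector field is smooth in $(u-u(0),v)\in\ell^2\times\ell^2$ wherever $\inf_nh_n>0$. Its derivative is bounded when $\sup_n|v_n|$ and $\sup_n1/h_n$ are bounded. The energy (5.1) bounds these two quantities and $\|v\|$, so the solution is global. It also gives $\Delta|v_n|\le C\sqrt\Delta$ and $|\sin(\Delta q_n/4)|\le C\sqrt\Delta$. By continuity in $t$, (6.1) holds for all time.

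For (1.3), existence is Theorem 1. Put $\alpha_n^m=u_{n+1}^m-u_n^{m-1}$. By (5.2), $|\alpha_n^m|\le C\sqrt\Delta$, and $\tau v_n^m$ lies within $C\sqrt\Delta$ of $4\pi\mathbb Z$. We also have
$$\tau v_{n+1}^{m+1}=\tau v_n^m+\alpha_n^{m+1}-\alpha_n^m .$$
By induction on $m$, the nearest multiple of $4\pi$ is always $0$. Since $\Delta q_n^m=\alpha_n^m-\tau v_n^m$, (6.1) again holds for all time.

In both cases, (6.2) now yields, uniformly in $t\ge0$,
$$E_\Delta(t)=(1+O(\Delta))E_\Delta(0)\le C. \tag{6.3}$$

### 6.2 The remainder

Write the lattice equation as $\mathcal Lu+\sin u_n=\mathcal N_n$. For (1.3), we set
$$\mathcal Lu=\frac{v_n^{m+1}-v_n^m}\tau-\frac{q_n^m-q_{n-1}^m}\Delta,\qquad z_+=(v_n^{m+1},q_{n-1}^m),\qquad z_-=(v_n^m,q_n^m).$$
For (1.4), we set
$$\mathcal Lu=\dot v_n-\beta\,\frac{v_{n+1}-v_{n-1}}\Delta-(1-\beta^2)\frac{q_n-q_{n-1}}\Delta,\qquad z_+=(v_n,v_{n+1},q_n),\qquad z_-=(v_n,v_{n-1},q_{n-1}).$$
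Let $M_n=|s_n|+|z_+|+|z_-|$. By section 6.1, $M_n\le C\Delta^{-1/2}$ and $\|M\|\le C$. We claim that
$$|\mathcal N_n|\le C\Delta(1+M_n^2)|z_+-z_-|+C\Delta^2(M_n+M_n^4). \tag{6.4}$$

To prove this, put $\zeta_\pm=(\Delta,\Delta z_\pm)$. There is a smooth function $f(u,\zeta)$, $2\pi$-periodic in $u$, such that (3.3) reads
$$f(u_n,\zeta_+)+f(u_n,-\zeta_-)=0 .$$
Indeed, by (2.5) we may take
$$f=\frac4\beta\,\Pi(u;u+\beta\Delta v,u-\Delta q)=\frac{\Delta v}\beta+\Delta q+\frac{\Delta^2}2\sin u+R(u,\zeta).$$
For (1.4), $\Delta^2$ times the right-hand side equals $f(u_n,\zeta_+)+f(u_n,-\zeta_-)$, where now
$$f=4D_nT_n^+=\beta\Delta v_{n+1}+(1-\beta^2)\Delta q_n-\frac{\beta^2\Delta^2}2\sin u+R(u,\zeta).$$
In both cases, $R$ is smooth for $|\zeta|\le1$ and is $O(|\zeta|^3)$. It vanishes when $u\in2\pi\mathbb Z$ and $z=0$. Moreover,
$$\pm\Delta^2\mathcal N_n=\bigl[R(u_n,\zeta_+)-R(u_n,\zeta_-)\bigr]+\bigl[R(u_n,\zeta_-)+R(u_n,-\zeta_-)\bigr].$$
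Since $|\zeta_\pm|\le\Delta(1+M_n)$, the first bracket is at most $C\Delta^3(1+M_n)^2|z_+-z_-|$. The second bracket is even in $\zeta$, so it vanishes to fourth order at $\zeta=0$. Compare it with its zero value at $z=0$ and the nearest $u\in2\pi\mathbb Z$. The mean value theorem bounds it by $C\Delta^4(1+M_n)^3M_n$. This proves (6.4).

In particular,
$$|\mathcal N_n|\le C\Delta(M_n+M_n^3)\le C\Delta M_n+C\sqrt\Delta\,M_n^2. \tag{6.5}$$

### 6.3 Finite-energy data

We prove (a). In the case of (1.3), interpolate $u^\Delta$ linearly in $t$. By (6.3), $u^\Delta_x$ and $u^\Delta_t$ are bounded in $L^\infty_tL^2_x$. The functions $u^\Delta$ are therefore uniformly Hölder continuous, and every sequence $\Delta\to0$ has a subsequence along which they converge locally uniformly to some $U^*$.

Multiply the lattice equation by the grid values of $\Delta\varphi$, where $\varphi\in C_c^\infty(\mathbb R^2)$. Sum over $n$, integrate or sum over $[0,t]$, and move one difference in each term of $\mathcal Lu$ onto $\varphi$. By (6.5), the contribution of $\mathcal N$ is $O(\sqrt\Delta)$. The other bulk terms are linear in $v$, $q$ and $\sin u$, and they pass to the limit. Thus $U^*$ is a weak solution with the same data as $U$.

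The difference $U^*-U$ is bounded in $H^1$ on bounded time intervals. It solves a linear wave equation with zero data and a source bounded by $|U^*-U|$. Duhamel's formula and Gronwall's lemma give $U^*=U$, so the whole family converges.

Now let $t_\Delta\to t$. The boundary term in the same weak formulation shows that $v^\Delta(t_\Delta)\rightharpoonup U_t(t)$ in $L^2$. Local uniform convergence and (6.3) give $u_x^\Delta(t_\Delta)\rightharpoonup U_x(t)$ and $s^\Delta(t_\Delta)\rightharpoonup\sin(U(t)/2)$.

Cell averages converge in $L^2$, so $E_\Delta(0)\to E$. By (6.3), $E_\Delta(t_\Delta)\to E$ as well. The energy is the square of a Hilbert norm of the triple $(v^\Delta,u_x^\Delta,s^\Delta)$, so the three weak limits are strong. Since $t_\Delta$ was arbitrary and $U$ is continuous in time in the energy norm, this convergence is uniform on $[0,t_*]$.

Finally, the step function with values $u_n$ equals its initial value plus the time integral of $v^\Delta$. It differs from $u^\Delta$ by $O(\Delta)$ in $L^2$. Hence $u^\Delta-U\to0$ in $L^2$, uniformly on $[0,t_*]$. This proves (a).

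### 6.4 Smooth data

We prove (b). The derivatives of $U$ of orders one to four are bounded in $H^1$ on bounded time intervals. Their grid values are therefore bounded in $\|\cdot\|$ and in the maximum norm. Taylor's formula gives $\|\mathcal LU+\sin U\|\le C\Delta^2$.

Let $\varepsilon_n=u_n-U(n\Delta,t)$, and write $v[\varepsilon]$, $q[\varepsilon]$, $z_\pm[\varepsilon]$ for its difference quotients. Put $M'_n=|\varepsilon_n|+|z_+[\varepsilon]|+|z_-[\varepsilon]|$. There is a nonnegative sequence $\rho_n$, bounded in both norms, such that
$$M_n\le\rho_n+M_n',\qquad |z_+-z_-|\le\Delta\rho_n+M_n' .$$
If $M_n\le2\rho_n$, then (6.4) gives $|\mathcal N_n|\le C(\Delta^2\rho_n+M_n')$. Otherwise $M_n\le2M_n'$, and (6.5) with $\Delta M_n^2\le C$ gives $|\mathcal N_n|\le CM_n'$. Consequently,
$$\|\mathcal L\varepsilon\|\le C\Delta^2+C\|M'\|. \tag{6.6}$$

For (1.4), put $\mathcal E=\|\varepsilon\|^2+\|v[\varepsilon]\|^2+(1-\beta^2)\|q[\varepsilon]\|^2$. The central difference in $\mathcal L$ is skew-symmetric. Pairing $\mathcal L\varepsilon$ with $\dot\varepsilon$ and using (6.6) gives $\dot{\mathcal E}\le C(\mathcal E+\Delta^4)$.

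For (1.3), put
$$\mathcal E^m=\|\varepsilon^m\|^2+\|v^m[\varepsilon]\|^2+\langle q^m[\varepsilon],q^{m-1}[\varepsilon]\rangle .$$
We have $\|q^m[\varepsilon]-q^{m-1}[\varepsilon]\|\le2\beta\|v^m[\varepsilon]\|$ with $\beta<1$. Hence $\mathcal E^m$ is equivalent to $\|\varepsilon^m\|^2+\|v^m[\varepsilon]\|^2+\|q^m[\varepsilon]\|^2$. Pairing $\mathcal L\varepsilon$ with $\varepsilon^{m+1}-\varepsilon^{m-1}$ gives
$$\mathcal E^{m+1}-\mathcal E^m\le C\tau(\mathcal E^{m+1}+\mathcal E^m+\Delta^4).$$

In both cases $\mathcal E$ vanishes initially, so Gronwall's lemma gives $\mathcal E\le C\Delta^4$ on $[0,t_*]$. The inequality $\sup_n\varepsilon_n^2\le2\|\varepsilon\|\,\|q[\varepsilon]\|$ completes the proof of Theorem 4. ∎

## 7 Conclusions

An elliptic spectral parameter allows the sine-Gordon equation in laboratory coordinates to be discretized explicitly, both in space, by (4.4), and in space and time, by (1.3). These lattices are Liouville integrable and have a nonnegative conserved energy, provided that $\tau<\Delta$ in the fully discrete case. They approximate every finite-energy solution. The family (1.4) extends the space discretization from two of the coordinate systems in [6] to all those in which $u_{tt}$ appears. The remaining non-characteristic case, $u_{xt}-u_{xx}=\sin u$, is treated in [6] and is not improved here.

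For $|\beta|>1$, the Lax pairs remain valid, but both lattices are linearly unstable on the scale of the grid. The linearization of (1.3) at $u=0$ has the dispersion relation
$$\sin^2\frac{\omega\tau}2=\frac{\beta^2\left(\sin^2(k\Delta/2)+\mu^2\right)}{1+\beta^2\mu^2},$$
which has real frequencies for all $k$ exactly when $\beta\le1$. In the linearization of (1.4), the mode $(-1)^n$ obeys $\ddot u_n=(\beta^2-1)(1+4/\Delta^2)u_n$. We have not proved convergence in the borderline case $|\beta|=1$.

## References

1. R. Hirota, Nonlinear partial difference equations III; Discrete sine-Gordon equation, J. Phys. Soc. Jpn. 43 (1977) 2079–2086.
2. S. J. Orfanidis, Discrete sine-Gordon equations, Phys. Rev. D 18 (1978) 3822–3827.
3. A. I. Bobenko, D. Matthes and Yu. B. Suris, Nonlinear hyperbolic equations in surface theory: integrable discretizations and approximation results, arXiv:math/0208042.
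4. A. G. Izergin and V. E. Korepin, The lattice quantum sine-Gordon model, Lett. Math. Phys. 5 (1981) 199–205.
5. I. V. Barashenkov and T. C. van Heerden, Exceptional discretisations of the sine-Gordon equation, arXiv:0803.0603.
6. T. Tsuchida, Integrable semi-discretizations of the sine-Gordon equation in non-characteristic coordinates, arXiv:2512.22919.
7. V. E. Adler and A. B. Shabat, On a class of Toda chains, Theor. Math. Phys. 111 (1997) 647–657.
8. V. E. Adler and Yu. B. Suris, Q4: integrable master equation related to an elliptic curve, Int. Math. Res. Not. 2004, 2523–2553; arXiv:nlin/0309030.
9. A. B. Shabat and R. I. Yamilov, Symmetries of nonlinear chains, Leningrad Math. J. 2 (1991) 377–400.
10. I. Krichever, Elliptic analog of the Toda lattice, Int. Math. Res. Not. 2000, 383–412.
11. E. K. Sklyanin, Some algebraic structures connected with the Yang–Baxter equation, Funct. Anal. Appl. 16 (1982) 263–270.
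12. V. E. Adler, Discretizations of the Landau–Lifshits equation, Theor. Math. Phys. 124 (2000) 897–908.
13. D. Murinov and A. Zotov, Elliptic Ruijsenaars-Toda and elliptic Toda chains: classical r-matrix structure and relation to XYZ chain, arXiv:2602.08143.
14. A. I. Bobenko, Spherical and hyperbolic orthogonal ring patterns: integrability and variational principles, arXiv:2409.06573.
15. U. Bücking, Approximation of solutions of the sinh-Gordon equation $\Delta u-\sinh(2u)=0$ by hyperbolic orthogonal ring patterns, arXiv:2607.14348.
16. L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.
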